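\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
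\newcommand{\proj}[1]{\lvert #1\rangle\!\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simultaneously Optimal T-Count and Normalization for\\
Block Encodings of Fermionic and Spin Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every second-quantized Hamiltonian on $n$ modes with bounded
one- and two-body coefficients has a unitary Clifford$+T$ block encoding with
error $\eps$, normalization $O(n^3)$, and $T$-count
$O(n^2\sqrt{\log(n/\eps)}+\log(1/\eps))$. The previous construction with
optimal $T$-count has normalization $\Theta(n^4)$. Both of our bounds are tight
for every $0<\eps\le1$, even against circuits with mid-circuit measurements,
feed-forward, postselection, and unlimited ancillas. The main tool is a greedy
decomposition of an arbitrary quartic fermionic Hamiltonian into unitaries,
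each a sum of anticommuting terms in its own Majorana basis. Each unitary is
specified by $O(n^2)$ bits and implemented exactly with $O(n^2)$ $T$ gates, and
the total weight is $O(n)$ times the normalized Hilbert--Schmidt norm. For
spins, we obtain the tight $T$-count
$\Theta(n+\sqrt{L\log(L/\eps)}+\log(1/\eps))$, again at optimal normalization,
for every interaction pattern of $L$ bounded-weight Pauli terms on $n$ qubits.
As an application, the worst-case $T$-count of QSVT simulation for the
second-quantized family, at fixed time and accuracy, drops from order
$n^6\sqrt{\log n}$ to $O(n^5\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

Algorithms built on qubitization~\cite{LC19} and quantum singular value
transformation (QSVT)~\cite{GSLW19} access a Hamiltonian $H$ through a unitary
that contains $H/\alpha$ as a block. Two numbers govern their fault-tolerant
cost. The $T$-count of this unitary is paid on every query, and the number of
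queries grows linearly with the normalization $\alpha$.

For unstructured data, $T$-counts are now well understood. Low \emph{et al.}
showed that the cost of a table lookup scales as the square root of the table
size~\cite{LKS24}. Tight bounds followed for state preparation, by Gosset
\emph{et al.}~\cite{GKW26}, for sparse states and matrices, by Li
\emph{et al.}~\cite{Li26}, and for general unitaries, by Berry
\emph{et al.}~\cite{BRSL26}.

For second-quantized Hamiltonians on $n$ modes with bounded coefficients, Liu
\emph{et al.}~\cite{Liu25} gave a block encoding with
$O(n^2\sqrt{\log(n/\eps)})$ $T$ gates at fixed error $\eps$. Ma, Joven, and
Liu~\cite{MJL26} proved that this count is optimal among circuits without
measurements. They also obtained the tight count $\Theta(n+\log(1/\eps))$ for
the Kitaev honeycomb model, and left adaptive circuits and other spin models
open.

The fermionic construction in these two works has $\alpha=\Theta(n^4)$, the
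number of terms. Fermionic terms cannot all add constructively, however, and
the Hamiltonians in this family have norm only $O(n^3)$~\cite{HO22,Chr23}.
Generic amplification~\cite{GSLW19} recovers the missing factor of $n$, but it
uses $\Omega(n)$ queries and so saves nothing overall. This leads to the
following question.

\begin{quote}
\emph{Can one block encoding attain both the smallest possible $T$-count and
the smallest possible normalization?}
\end{quote}

We show that it can, in the worst case and up to constant factors, for the
second-quantized family and for every local spin family.

\subsection{Summary of results and scope}

Our upper bounds use unitary Clifford$+T$ circuits. Our lower bounds allow
measurements, feed-forward, postselection, any number of clean ancillas, and
any normalization. We write $\|H\|_2=(2^{-n}\Tr H^\dagger H)^{1/2}$.

\paragraph{Main result 1.}
Every fermionic Hamiltonian with constant, quadratic, and quartic terms has a
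block encoding with
\[
  \alpha=O(n\|H\|_2),\qquad
  T=O\Bigl(n^2\sqrt{\log(\alpha/\eps)}+\log(\alpha/\eps)\Bigr)
\]
(Theorem~\ref{thm:upper}). For the bounded-coefficient family $\cH_n$ of
Ref.~\cite{MJL26}, this gives
\begin{equation}\label{eq:intro}
  \alpha=\Theta(n^3),\qquad
  T=\Theta\Bigl(n^2\sqrt{\log(n/\eps)}+\log(1/\eps)\Bigr),
\end{equation}
and for every $0<\eps\le1$ a single member of the family requires both
(Theorems~\ref{thm:lower} and~\ref{thm:main}). This improves the normalization
of Refs.~\cite{Liu25,MJL26} by a factor of $n$ at the same order of $T$-count.
It also extends the optimality theorem of Ref.~\cite{MJL26} to all precisions
and to adaptive circuits.

\paragraph{Main result 2.}
Fix any set of $L$ Pauli strings of bounded weight that together act on all
$n$ qubits, and let their couplings range over $[-1,1]$. The worst-case
$T$-count is
\[
  \Theta\Bigl(n+\sqrt{L\log(L/\eps)}+\log(1/\eps)\Bigr),
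\]
and it is attained at the optimal normalization $\Theta(L)$
(Theorem~\ref{thm:spin}). The Kitaev bound of Ref.~\cite{MJL26} is a special
case with $L=3n/2$.

\paragraph{Main result 3.}
At fixed accuracy, QSVT simulates any $H\in\cH_n$ for time $t\ge1$ with
$O(n^5t\sqrt{\log(nt)}+n^3t\log(nt))$ $T$ gates (Corollary~\ref{cor:sim}).
This is a factor of $n$ below the cost of the QSVT circuit analysed in
Ref.~\cite{MJL26}.

\paragraph{Scope and limitations.}
Optimality refers to the worst case over each family. A particular molecule
may admit a smaller normalization or $T$-count, and we have not optimized
constants. We encode $H$ on the whole Fock space. On the $\eta$-particle
sector, the normalization $O(n^2\eta^2)$ of Ref.~\cite{Liu25} remains better
when $\eta\ll\sqrt n$. We do not claim that our simulation cost is optimal
among all simulation algorithms.

\paragraph{Proof overview.}
A linear combination of unitaries (LCU)~\cite{CW12} over Majorana monomials
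can have weight of order $n^2\|H\|_2$. We gain one factor of $\sqrt n$ by
merging $\Theta(n)$ anticommuting monomials into one unitary. We gain a second
by choosing a separate Majorana basis for each such unitary. The key estimate,
Lemma~\ref{lem:correlation}, shows that the two gains can be obtained together
for every quartic operator. It needs each basis vector only to constant
accuracy, so a basis costs $O(n^2)$ bits and $O(n^2)$ exact gates. Subtracting
$O(n^2)$ such unitaries halves the residual. The complete table therefore has
$O(n^4\log(\alpha/\eps))$ bits, and one lookup costs the square root of this
number.

For the lower bounds, we isolate one measurement record and study the Pauli
coefficients of its Kraus operator. These coefficients come from a stabilizer
state on few qubits, which limits their number of possible directions, their
arithmetic, and their support.

\section{Framework and notation}\label{sec:framework}

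Logarithms are to base two. The symbol $\|\cdot\|$ denotes the operator norm,
or the Euclidean norm for vectors and forms. On $n$ qubits we put
$\ip AB=2^{-n}\Tr A^\dagger B$, so that Pauli strings are orthonormal and
$\|A\|_2=\ip AA^{1/2}\le\|A\|$.

\subsection{Block encodings and worst-case \texorpdfstring{$T$}{T} complexity}

A unitary $U$ is an \emph{$(\alpha,a,\eps)$ block encoding} of $H$ if
$\|H-\alpha\bra{0^a}U\ket{0^a}\|\le\eps$. Following Ref.~\cite{MJL26}, let
$T^{\BE}_{\eps,\alpha}(\mathfrak H)$ be the least $T$-count that suffices for
every $H\in\mathfrak H$ at normalization $\alpha$. Let
$T^{\BE}_\eps(\mathfrak H)$ be the same quantity when $\alpha>0$ may be chosen
freely for each $H$.

An \emph{adaptive circuit} may also toss coins, measure in the computational
basis, and choose later gates from earlier outcomes. At the end it measures
all ancillas and either accepts or rejects. Each accepted record $r$ has a
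Kraus operator $K_r$ on the system and uses some number $s_r$ of $T$ gates. We
assume that some $K_r$ is nonzero. The circuit is an \emph{adaptive
$(\alpha,\eps)$ block encoding} of $H$ if there is a unit vector $(\chi_r)$
such that
\begin{equation}\label{eq:adaptive}
  \Bigl\|\sum_{r}\ket r\otimes(\alpha K_r-\chi_rH)\Bigr\|\le\eps ,
\end{equation}
where the sum is over accepted records. In words, acceptance applies
$H/\alpha$ and leaves a record that is independent of the input, up to the
stated error. Since $\sum_rK_r^\dagger K_r\le I$, we always have
\begin{equation}\label{eq:alpha-norm}
  \alpha\ge\|H\|-\eps .
\end{equation}

The \emph{cost} of the circuit is $\sum_rp_rs_r/\sum_rp_r$, where
$p_r=\|K_r\|_2^2$. This is the expected $T$-count on the maximally mixed
input, conditioned on acceptance. Without the conditioning, a circuit with
large $\alpha$ could appear cheap by rejecting at once on most runs. Let
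$T^{\ad}_\eps(\mathfrak H)$ be the worst-case optimal cost, with $\alpha$
unrestricted. A unitary block encoding is the case of one accepted record, so
\begin{equation}\label{eq:chain}
  T^{\ad}_\eps(\mathfrak H)\le T^{\BE}_\eps(\mathfrak H)
  \le T^{\BE}_{\eps,\alpha}(\mathfrak H).
\end{equation}

\subsection{Majorana operators and alternating forms}

Under the Jordan--Wigner map, the Majorana operators
$\gamma_1,\ldots,\gamma_N$ of $N/2$ modes are anticommuting Pauli strings. We
use $a_p=(\gamma_{2p-1}+i\gamma_{2p})/2$ and
$Z_p=-i\gamma_{2p-1}\gamma_{2p}$, and put $\gamma(x)=\sum_ix_i\gamma_i$ for
$x\in\R^N$. A \emph{quartic Hamiltonian} is a Hermitian operator whose
Majorana expansion has only degrees $0$, $2$, and $4$. We write $\cQ_N$ for
the real span of the Hermitian monomials $\gamma_i\gamma_j\gamma_k\gamma_l$
with $i<j<k<l$.

Let $w$ be an alternating $r$-form on a Euclidean space of dimension at most
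$N$. Its squared norm $\|w\|^2$ is the sum of its squared values on increasing
$r$-tuples from an orthonormal basis, and does not depend on that basis. Put
$\iota_xw=w(x,\cdot,\ldots,\cdot)$. If $x$ belongs to the basis, then
$\|\iota_xw\|^2$ is the contribution of the tuples that contain $x$. Summing
over the basis gives
\begin{equation}\label{eq:average}
  \max_{\|x\|=1}\|\iota_xw\|^2\ge\frac rN\|w\|^2 .
\end{equation}
Moreover, $\iota_xw$ vanishes when any argument equals $x$. Restricting it to
$x^\perp$ therefore preserves its norm.

Each $Q\in\cQ_N$ defines the form
\[
  \widehat Q(x_1,x_2,x_3,x_4)
  =\ip Q{\gamma(x_1)\gamma(x_2)\gamma(x_3)\gamma(x_4)} .
\]
This form is alternating, because exchanging adjacent factors negates the
product up to a term of degree at most two, which is orthogonal to $Q$. Its
values on increasing tuples of standard basis vectors are the coefficients of
$Q$. Hence it is real, and $\|\widehat Q\|=\|Q\|_2$.

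\subsection{Circuit primitives}

\begin{fact}[SELECT--SWAP lookup~\cite{LKS24}]\label{fact:lookup}
For any table of $D$ words $z_x\in\{0,1\}^B$, a unitary Clifford$+T$ circuit
with $O(\sqrt{DB}+B)$ $T$ gates and ancillas maps $\ket x\ket0\ket0$ exactly
to $\ket x\ket{z_x}\ket{\mathrm{junk}_x}$.
\end{fact}

\begin{fact}[State preparation~\cite{GKW26}]\label{fact:prep}
Any state of dimension $D$ can be prepared to Euclidean error $\delta\le1/2$
by a unitary Clifford$+T$ circuit with ancillas and
$O(\sqrt{D\log(1/\delta)}+\log(1/\delta))$ $T$ gates.
\end{fact}

\section{Greedy decomposition of quartic operators}\label{sec:greedy}

Two ways of lowering the weight of a fermionic LCU are well known. One groups
anticommuting Pauli strings into a single unitary~\cite{IYLV20,Zhao20,LMWI23}.
The other uses products of rotated Majorana operators, as in double
factorization~\cite{vB21}, tensor hypercontraction~\cite{Lee21}, and Majorana
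tensor decomposition~\cite{LBI24}. Our unitaries combine the two ideas.
Proposition~\ref{prop:barrier} will show that unitaries of these two earlier
kinds cannot reach the optimal weight.

We select the unitaries by matching pursuit~\cite{MZ93}. The use of coarse
circuits to correct a residual with geometrically decreasing weights comes
from state synthesis~\cite{Ros24,GKW26}, and Berry \emph{et al.} apply it to
programmable block encodings~\cite{BRSL26}. Our gates are the $\pi/4$ Majorana
rotations, whose universality for matchgate circuits is studied in
Ref.~\cite{Casas26}. The new ingredient is a family of unitaries, with only
$O(n^2)$ program bits, that has correlation $\Omega(1/n)$ with every quartic
operator.

\begin{theorem}[Greedy decomposition]\label{thm:greedy}
Let $N\ge4$ be even, and let $M$ be the power of two with $48N^2\le M<96N^2$.
There are Hermitian unitaries $A(z)\in\cQ_N$, indexed by programs
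$z=(z_0,z_1,\ldots)$ of $O(N^2)$ bits, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item A Clifford$+T$ circuit with $O(N^2)$ $T$ gates and one clean work qubit
implements a unitary $\cG=\sum_z\proj z\otimes\cG_z$ exactly, where
\[
  A(z)=(-1)^{z_0}\,\cG_z\,\gamma_1\gamma_2\gamma_3\gamma_4\,\cG_z^\dagger .
\]
\item For every $Q\in\cQ_N$ and every $\alpha\ge24N\|Q\|_2$, there are
programs $z^{k,m}$ such that
\begin{equation}\label{eq:expansion}
  Q=\alpha\sum_{k=0}^\infty2^{-k-1}\,\frac1M\sum_{m=1}^MA(z^{k,m}).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{The programmable unitaries}

Let $G_{ij}$ be the rotation by $\pi/4$ in the $(i,j)$ coordinate plane, with
$G_{ij}e_i=(e_i+e_j)/\sqrt2$. A linear number of these rotations suffices to
point roughly in any direction.

\begin{lemma}[Coarse rotations]\label{lem:coarse}
For every $m\ge1$ there is a fixed list of $\ell=O(m)$ coordinate pairs such
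that the set
\[
  \cO_m=\bigl\{G_{i_1j_1}^{z_1}\cdots G_{i_\ell j_\ell}^{z_\ell}:
  z\in\{0,1\}^\ell\bigr\}
\]
has the following property. For every $x\in\R^m$, some $O\in\cO_m$ satisfies
$\ip x{Oe_1}^2\ge\|x\|^2/2$.
\end{lemma}

The proof is in Appendix~\ref{app:coarse}.

Put $q=\lfloor(N-1)/3\rfloor$. A program consists of a sign bit $z_0$, the
bits of one matrix $O\in\cO_q$, and the bits of matrices
$O^{(t)}\in I_{t-1}\oplus\cO_{N-t+1}$ for $1\le t\le N$. It has $O(N^2)$ bits
in total. It defines a unit vector $u=Oe_1\in\R^q$ and an orthonormal basis
$f_t=Fe_t$ of $\R^N$, where $F=O^{(1)}\cdots O^{(N)}$. Set
\begin{equation}\label{eq:atom}
  A(z)=(-1)^{z_0}\sum_{j=1}^qu_j\,
  \gamma(f_1)\gamma(f_{3j-1})\gamma(f_{3j})\gamma(f_{3j+1}).
\end{equation}
The four factors in each term anticommute. Their product thus equals its
antisymmetrization, and $A(z)\in\cQ_N$.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}(i)]
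Let $\Theta_1,\ldots,\Theta_m$ be any anticommuting Hermitian Pauli operators,
and put $\Theta(x)=\sum_ix_i\Theta_i$. The unitary
$g_{ij}=\exp(-\frac\pi8\Theta_i\Theta_j)$ satisfies
\begin{equation}\label{eq:givens}
  g_{ij}\,\Theta(x)\,g_{ij}^\dagger=\Theta(G_{ij}x).
\end{equation}
Since $-i\Theta_i\Theta_j$ is a Hermitian Pauli operator, $e^{i\pi/8}g_{ij}$
is a Clifford conjugate of a $T$ gate. A controlled $T$ gate is implemented
exactly by two Toffoli gates and one $T$ gate on a clean work qubit. Each
program bit can therefore control its rotation at constant $T$-count. The
extra phases cancel under conjugation.

The monomials $\Gamma_j=\gamma_1\gamma_{3j-1}\gamma_{3j}\gamma_{3j+1}$, for
$1\le j\le q$, are Hermitian Pauli operators. Any two of them share exactly
one factor, so they anticommute. Applying \eqref{eq:givens} with
$\Theta_j=\Gamma_j$ gives a circuit $\cG_u$ that conjugates $\Gamma_1$ to
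$\sum_ju_j\Gamma_j$. Applying it with $\Theta_i=\gamma_i$ gives a circuit
$\cG_F$ that conjugates each $\gamma_i$ to $\gamma(f_i)$. Then
$\cG_z=\cG_F\cG_u$ has the stated property. In particular, $A(z)$ is a
Hermitian unitary.
\end{proof}

\subsection{The correlation estimate}

\begin{lemma}[Correlation]\label{lem:correlation}
For every $Q\in\cQ_N$ there is a program $z$ with
\[
  \ip Q{A(z)}\ge\frac{\|Q\|_2}{4N}.
\]
\end{lemma}

\begin{proof}
We choose the matrices $O^{(t)}$ in order. Later factors of $F$ fix $e_t$, so
$f_t=O^{(1)}\cdots O^{(t)}e_t$. Let $E_t$ be the orthogonal complement of
$f_1,\ldots,f_{t-1}$. The matrix $O^{(1)}\cdots O^{(t-1)}$ maps the span of
$e_t,\ldots,e_N$ isometrically onto $E_t$. By Lemma~\ref{lem:coarse}, for any
unit vector $x\in E_t$ we can choose $O^{(t)}$ so that $\ip x{f_t}^2\ge1/2$.
Taking $x$ to be a top right singular vector gives the following rule. For any
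linear map $\Lambda$ from $E_t$ to a Euclidean space, we can arrange that
\begin{equation}\label{eq:rule}
  \|\Lambda f_t\|^2\ge\tfrac12\|\Lambda\|^2 .
\end{equation}

\emph{Step 1: the common factor.}
By \eqref{eq:average} and \eqref{eq:rule}, choose $f_1$ so that the three-form
$w=\iota_{f_1}\widehat Q$, regarded as a form on $E_2$, satisfies
\begin{equation}\label{eq:step1}
  \|w\|^2\ge\frac2N\|Q\|_2^2 .
\end{equation}

\emph{Step 2: one triple.}
Suppose that $f_1,\ldots,f_{3j-2}$ have been chosen, where $1\le j\le q$. Let
$w_j$ be the restriction of $w$ to $E_{3j-1}$, and put
\[
  \lambda_j=\max\bigl\{\|\iota_xw_j\|^2:\ x\in E_{3j-1},\ \|x\|=1\bigr\}.
\]
We apply \eqref{eq:rule} three times. First choose $f_{3j-1}$ so that the
two-form $\beta=\iota_{f_{3j-1}}w_j$ on $E_{3j}$ has
$\|\beta\|^2\ge\lambda_j/2$. Next, using \eqref{eq:average} with $r=2$, choose
$f_{3j}$ so that the one-form $\iota_{f_{3j}}\beta$ on $E_{3j+1}$ has squared
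norm at least $\lambda_j/(2N)$. Finally, choose $f_{3j+1}$ so that
\begin{equation}\label{eq:gain}
  y_j:=w(f_{3j-1},f_{3j},f_{3j+1})
  \qquad\text{satisfies}\qquad
  y_j^2\ge\frac{\lambda_j}{4N}.
\end{equation}

\emph{Step 3: the weight removed.}
Complete $f_{3j-1},f_{3j},f_{3j+1}$ to an orthonormal basis of $E_{3j-1}$.
Passing from $w_j$ to its restriction $w_{j+1}$ on $E_{3j+2}$ deletes exactly
the tuples that contain one of these three vectors. By the definition of
$\lambda_j$, each vector accounts for squared weight at most $\lambda_j$.
Hence
\[
  \|w_j\|^2-\|w_{j+1}\|^2\le3\lambda_j .
\]
The space $E_{3q+2}$ has dimension at most two, so $w_{q+1}=0$. Summing over
$j$ gives $\sum_j\lambda_j\ge\|w\|^2/3$. With \eqref{eq:step1} and
\eqref{eq:gain}, this yields
\[
  \|y\|^2\ge\frac{\|w\|^2}{12N}\ge\frac{\|Q\|_2^2}{6N^2}.
\]

\emph{Step 4: the coefficients.}
Choose the remaining $O^{(t)}$ arbitrarily. By Lemma~\ref{lem:coarse}, choose
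$u$ with $\ip uy^2\ge\|y\|^2/2$. Equation~\eqref{eq:atom} gives
$\ip Q{A(z)}=(-1)^{z_0}\ip uy$. For the appropriate sign, this is at least
$\|Q\|_2/(\sqrt{12}\,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}(ii)]
Put $R=4N$ and $\eta_k=\alpha2^{-k-1}/M$. Start with the residual $Y=Q$. Stage
$k$ consists of $M$ steps. Each step applies Lemma~\ref{lem:correlation} to
$Y$ and replaces $Y$ by $Y-\eta_kA(z)$, which is again in $\cQ_N$. We claim
that $\|Y\|_2\le2R\eta_k$ at the start of stage $k$. This holds for $k=0$,
because $2R\eta_0=4N\alpha/M\ge\alpha/(24N)$.

Fix a stage, and write $\eta=\eta_k$ and $\rho=\|Y\|_2$. Since
$\|A(z)\|_2=1$, the squared norm after one step is at most
\[
  \varphi(\rho)=\rho^2-2\eta\rho/R+\eta^2 .
\]
If $\rho\ge R\eta$, then $\varphi(\rho)\le\rho^2-\eta^2$. If $\rho\le R\eta$,
then convexity gives
$\varphi(\rho)\le\max\{\varphi(0),\varphi(R\eta)\}\le R^2\eta^2$. Thus the
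squared norm falls by at least $\eta^2$ per step until it is at most
$R^2\eta^2$, and it stays below this level afterwards. It starts at no more
than $4R^2\eta^2$, and $M\ge3R^2$. The stage therefore ends with
$\|Y\|_2\le R\eta_k=2R\eta_{k+1}$, which proves the claim. The residual tends
to zero, and \eqref{eq:expansion} follows.
\end{proof}

The proof is constructive. Each step needs only top singular vectors of
polynomial-size matrices and short Solovay--Kitaev words.

\section{General second-quantized Hamiltonians}\label{sec:secondq}

\subsection{Hamiltonian family and norm estimates}

For $P=(p,q)$ with $p<q$, put $b_P=a_qa_p$. As in Ref.~\cite{MJL26}, the
family $\cH_n$ consists of the operators
\[
  H=\sum_{p,q}h_{pq}a_p^\dagger a_q+\sum_{P,R}V_{PR}\,b_P^\dagger b_R ,
\]
where $h$ and $V$ are Hermitian matrices with entries of modulus at most one.
All its members are quartic Hamiltonians.

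\begin{lemma}\label{lem:norms}
Let $n\ge4$. Every $H\in\cH_n$ has $\|H\|_2\le\frac32n^2$, and some
$H_\star\in\cH_n$ has $\|H_\star\|\ge n^3/256$.
\end{lemma}

The proof is in Appendix~\ref{app:norms}.

\subsection{An explicit block encoding}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $H$ be a quartic Hamiltonian on $n$ modes. Let $\alpha\ge48(n+2)\|H\|_2$
and $0<\eps\le\alpha/2$, and put $\kappa=\lceil\log(\alpha/\eps)\rceil$. Then
$H$ has a unitary $(\alpha,a,\eps)$ block encoding $U$ whose $T$-count and
ancilla count are both
\[
  O\bigl(n^2\sqrt\kappa+\kappa\bigr).
\]
Moreover, $U$ is Hermitian, and controlled-$U$ has the same $T$-count as $U$.
\end{theorem}

\begin{proof}
\emph{Step 1: homogenization.}
Write $H=H_4+H_2+H_0$ by Majorana degree. In the spirit of
Ref.~\cite{BGKT19}, add two ancilla modes and set
\[
  Q=H_4+H_2Z_{n+1}+H_0Z_{n+1}Z_{n+2}\in\cQ_N,\qquad N=2n+4 .
\]
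Then $\|Q\|_2=\|H\|_2$ and $\bra{00}Q\ket{00}=H$. Since
$\alpha\ge24N\|Q\|_2$, the expansion \eqref{eq:expansion} applies. Let
$\widetilde Q$ be the sum of its stages $k<\kappa$. Every $A(z)$ is unitary,
so
\[
  \|Q-\widetilde Q\|\le\alpha2^{-\kappa}\le\eps .
\]
Redefine the programs $z^{\kappa,m}$ so that they differ only in the sign bit,
with each sign occurring $M/2$ times. Their unitaries then sum to zero.

\emph{Step 2: preparing the address.}
Use Hadamard gates to create a uniform superposition over
$x\in\{0,1\}^\kappa$ and $m\in\{1,\ldots,M\}$. Compute the number
$k(x)\in\{0,\ldots,\kappa\}$ of leading zeros of $x$. This needs $O(\kappa)$
Toffoli gates to flag the all-zero prefixes. The binary digits of $k(x)$ are
parities of these flags. The value $k$ has probability exactly $2^{-k-1}$ for
$k<\kappa$.

\emph{Step 3: loading the program.}
Look up $z^{k(x),m}$. The table has $O(n^2\kappa)$ words of $O(n^2)$ bits, so
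Fact~\ref{fact:lookup} uses $O(n^2\sqrt\kappa)$ $T$ gates and ancillas.

\emph{Step 4: the encoded block.}
Let $W$ consist of Steps 2 and 3 followed by $\cG^\dagger$, and define
\[
  U=W^\dagger\,\bigl(Z_{\rm sign}\otimes\gamma_1\gamma_2\gamma_3\gamma_4\bigr)\,W ,
\]
where $Z_{\rm sign}$ acts on the program bit $z_0$. Distinct pairs $(x,m)$
label orthogonal states, whatever the work registers contain. By
Theorem~\ref{thm:greedy}(i),
\[
  \bra{0^a}U\ket{0^a}
  =\frac1{2^\kappa M}\sum_{x,m}\bra{00}A(z^{k(x),m})\ket{00}
  =\frac{\bra{00}\widetilde Q\ket{00}}\alpha .
\]
Hence $U$ is an $(\alpha,a,\eps)$ block encoding of $H$ with the stated costs.
It is a conjugate of a Hermitian Pauli operator. To control $U$ it suffices to
control that operator, which is a Clifford operation.
\end{proof}

\subsection{Adaptive circuits and the lower bound}

Let $\cB_s$ be the set of complex multiples of $n$-qubit Kraus operators that
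arise from a single record with at most $s$ $T$ gates. For $\rho>0$, define
\[
  \sigma_\rho(H)=\min\bigl\{s\ge0:\ \|H-K\|_2\le\rho
  \text{ for some }K\in\cB_s\bigr\}.
\]
Passing to one record and counting the resulting postselected circuits is the
method of Refs.~\cite{BCHK20,GKW26,Li26,BRSL26}. We combine it with a volume
estimate like that of Ref.~\cite{MJL26}, carried out directly on Pauli
coefficients. The next three statements are proved in
Appendix~\ref{app:adaptive}.

\begin{lemma}[One good record]\label{lem:record}
Every adaptive $(\alpha,\eps)$ block encoding of $H$ has cost at least
$\sigma_{4\eps}(H)/2$.
\end{lemma}

\begin{lemma}[Structure of one record]\label{lem:structure}
Let $0\ne K\in\cB_s$, and put $v_x=\ip{X^aZ^b}K$ for $x=(a,b)\in\F_2^{2n}$.
\begin{enumerate}[label=(\roman*)]
\item Up to a scalar, $v$ is one of at most $2^{3(2n+s)^2}$ fixed vectors.
\item After a common rescaling, all entries of $v$ lie in a fixed set of at
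most $2^{4(s+2)}$ numbers.
\item There is a subspace $\Xi\subseteq\F_2^{2n}$ such that
$|v_{x+\xi}|=|v_x|$ for all $\xi\in\Xi$ and all $x$, and the support of $v$
lies in an affine subspace of dimension at most $s+\dim\Xi$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Random coefficients]\label{prop:random}
Let $P_1,\ldots,P_L$ be distinct Pauli strings, with $L\ge3$. Let $H$ be a
random Hermitian operator such that $(\ip{P_l}H)_{l\le L}$ is uniform in an
axis-parallel cube of side $\Delta$. With probability at least $3/4$, the
number $\sigma=\sigma_\rho(H)$ satisfies both
\begin{align}
  3(2n+\sigma)^2&\ge(L-2)\log\frac{\Delta\sqrt{L-2}}{5\rho}-\log(8L),
  \label{eq:volume}\\
  12(\sigma+2)&\ge\log\frac\Delta{48\rho}.\label{eq:precision}
\end{align}
\end{proposition}

The cube may lie anywhere. We centre it at a Hamiltonian of large norm, so
that one instance forces both a large normalization and a large $T$-count.

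\begin{theorem}[Joint lower bound]\label{thm:lower}
There are absolute constants $c>0$ and $n_0$ with the following property. For
all $n\ge n_0$ and $0<\eps\le1$, there is $H\in\cH_n$ such that every adaptive
$(\alpha,\eps)$ block encoding of $H$ has $\alpha\ge cn^3$ and cost at least
\[
  c\Bigl(n^2\sqrt{\log(n/\eps)}+\log(1/\eps)\Bigr).
\]
\end{theorem}

\begin{proof}
For each of the $L=\binom n4$ sets $S=\{p<q<r<s\}$, put
\begin{equation}\label{eq:Y}
  B_S=b_{(p,q)}^\dagger b_{(r,s)}+b_{(r,s)}^\dagger b_{(p,q)},
  \qquad Y(J)=\sum_SJ_SB_S .
\end{equation}
Draw $J$ uniformly from $[-1,1]^L$, and let $H(J)=(H_\star+Y(J))/2$. This
operator lies in $\cH_n$ by convexity. Since $H(J)+H(-J)=H_\star$,
Lemma~\ref{lem:norms} gives $\|H(J)\|\ge n^3/512$ with probability at least
$1/2$.

The monomial $\gamma_{2p-1}\gamma_{2q-1}\gamma_{2s-1}\gamma_{2r-1}$ is a Pauli
string up to sign. It has coefficient $1/8$ in $B_S$ and occurs in no other
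$B_{S'}$. Proposition~\ref{prop:random} therefore applies to $H(J)$ with
$\Delta=1/8$ and $\rho=4\eps$. Fix a value of $J$ for which the norm bound,
\eqref{eq:volume}, and \eqref{eq:precision} all hold.

The bound on $\alpha$ follows from \eqref{eq:alpha-norm}. For large $n$ we
have $\sqrt{L-2}\ge160n$, so \eqref{eq:volume} gives
\[
  3(2n+\sigma)^2\ge(L-2)\log(n/\eps)-\log(8L).
\]
Hence $\sigma=\Omega(n^2\sqrt{\log(n/\eps)})$. Inequality \eqref{eq:precision}
gives $\log(1/\eps)=O(\sigma+1)$. Adding the two estimates and applying
Lemma~\ref{lem:record} completes the proof.
\end{proof}

\begin{theorem}[Simultaneous optimality]\label{thm:main}
Let $\alpha_n=72n^2(n+2)$. For all $n\ge n_0$ and $0<\eps\le1$, each of
$T^{\ad}_\eps(\cH_n)$, $T^{\BE}_\eps(\cH_n)$, and
$T^{\BE}_{\eps,\alpha_n}(\cH_n)$ is
\[
  \Theta\Bigl(n^2\sqrt{\log(n/\eps)}+\log(1/\eps)\Bigr),
\]
with absolute implied constants. No normalization $o(n^3)$ is valid for the
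whole family, at any $T$-count.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:norms}, Theorem~\ref{thm:upper} applies to every
$H\in\cH_n$ with $\alpha=\alpha_n$ and $\kappa=O(\log(n/\eps))$. Combine this
with Theorem~\ref{thm:lower} and \eqref{eq:chain}.
\end{proof}

\subsection{Comparison with earlier decompositions}

The two kinds of unitary recalled at the start of Section~\ref{sec:greedy}
fall short of normalization $n^3$ by a polynomial factor, even when an LCU
uses both kinds and the best possible coefficients.

\begin{proposition}\label{prop:barrier}
For all sufficiently large $n$ there is $Y\in\cH_n$ with the following
property. Suppose that $\|Y-\sum_ic_iU_i\|\le1$, where each $U_i$ is either a
product of at most four operators $\gamma(x)$ with $\|x\|=1$, or a real
unit-norm combination of anticommuting Pauli strings. Then
$\sum_i|c_i|=\Omega(n^{7/2})$.
\end{proposition}

The proof is in Appendix~\ref{app:norms}.

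\section{Local spin Hamiltonians}\label{sec:spin}

Fix $k\ge1$. Let $\cS$ be a set of $L$ nonidentity Pauli strings on $n$
qubits, each of weight at most $k$, such that every qubit is acted on by some
member. Then $n/k\le L\le(4n)^k$. Define
\[
  \cP(\cS)=\Bigl\{\sum_{P\in\cS}J_PP:\ J_P\in[-1,1]\Bigr\}.
\]
No geometry or degree bound is assumed. The upper bound below combines
standard primitives. The main point is that it is tight for every choice of
$\cS$. The linear term in the lower bound rests on stabilizer
nullity~\cite{BCHK20}, as in the Kitaev argument of Ref.~\cite{MJL26}. We
apply it to the vector of Pauli coefficients, which avoids the need for a
model-specific input state.

\begin{theorem}[Optimal scaling for every local pattern]\label{thm:spin}
For $n\ge n_0(k)$ and $0<\eps\le1/32$, each of $T^{\ad}_\eps(\cP(\cS))$,
$T^{\BE}_\eps(\cP(\cS))$, and $T^{\BE}_{\eps,L}(\cP(\cS))$ is
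\[
  \Theta\Bigl(n+\sqrt{L\log(L/\eps)}+\log(1/\eps)\Bigr),
\]
with implied constants depending only on $k$. Any normalization valid for the
whole family is at least $3^{-k}L-\eps$.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Write
\[
  \frac HL=\sum_{P\in\cS}\ \sum_{\tau=\pm1}\frac{1+\tau J_P}{2L}\,\tau P .
\]
The weights form a probability distribution. By Fact~\ref{fact:prep}, the
state of their square roots can be prepared to error $\eps/(2L)$ with
$O(\sqrt{L\log(L/\eps)}+\log(L/\eps))$ $T$ gates. This approximation changes
the encoded block by at most $\eps/L$.

To apply $\tau P$, look up the positions and types of the at most $k$ factors
of $P$. These form a word of $O(\log n)$ bits, so the lookup costs
$O(\sqrt{L\log n}+\log n)$. For each factor, decode its position and type into
$3n$ one-hot flags with $O(n)$ Toffoli gates. Let each flag control the
corresponding single-qubit Pauli, which is a Clifford operation. Apply the
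sign $\tau$ with a $Z$ gate, and undo the decoding, lookup, and preparation.
Since $\log n=O(\log L)$, the total cost is as stated.

\emph{Lower bound.}
Draw $J$ uniformly from $[1/2,1]^L$. Fix an outcome $H$ that satisfies
\eqref{eq:volume} and \eqref{eq:precision} with $\Delta=1/2$ and
$\rho=4\eps\le1/8$. Let $\sigma=\sigma_\rho(H)$, and choose $K\in\cB_\sigma$
with $\|H-K\|_2\le1/8$.

Identify $\cS$ with a subset of $\F_2^{2n}$. The coefficient vector $v$ of $K$
has $|v_x|\ge3/8$ on $\cS$ and $|v_x|\le1/8$ elsewhere. The subspace $\Xi$ of
Lemma~\ref{lem:structure}(iii) must therefore preserve $\cS$ under
translation, so $\dim\Xi\le\log L$. It follows that $\cS$ lies in an affine
subspace of dimension at most $\sigma+\log L$. On the other hand, a basis of
the linear span chosen from $\cS$ must act on every qubit, so it has at least
$n/k$ elements. Thus
\[
  \sigma\ge n/k-1-k\log(4n)=\Omega(n).
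\]
For large $L$, inequality \eqref{eq:volume} gives
$\sqrt{L\log(L/\eps)}=O(n+\sigma)=O(\sigma)$. Inequality \eqref{eq:precision}
gives $\log(1/\eps)=O(\sigma)$. Now apply Lemma~\ref{lem:record} and
\eqref{eq:chain}.

\emph{Normalization.}
Assign one of $X,Y,Z$ to each qubit at random. Each $P\in\cS$ agrees with the
assignment on its support with probability at least $3^{-k}$. Some assignment
therefore agrees with at least $3^{-k}L$ strings. These strings have a common
$+1$ eigenvector, so their sum has norm at least $3^{-k}L$. The claim follows
from \eqref{eq:alpha-norm}.
\end{proof}

If $L=O(n)$, the bound reduces to $\Theta(n+\log(1/\eps))$. This covers the
Kitaev family and every other bounded-degree model with independently varying
couplings. For all-to-all two-spin interactions, the bound is
$\Theta(n\sqrt{\log(n/\eps)}+\log(1/\eps))$.

\section{Application: T-count of QSVT Hamiltonian simulation}

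We use the standard simulation algorithm in the following form.

\begin{fact}[{\cite[Theorem~58 and Corollary~60]{GSLW19}}]\label{fact:qsvt}
Let $U$ be an $(\alpha,a,0)$ block encoding of a Hermitian operator
$\widetilde H$, and let $t>0$ and $0<\delta<1/2$. There is a $(1,a+2,\delta)$
block encoding of $e^{-it\widetilde H}$ that makes
$N_{\rm calls}=O(\alpha t+\log(1/\delta))$ calls to $U$, $U^\dagger$, or their
controlled versions. Apart from Clifford gates, it uses $O(N_{\rm calls})$
single-qubit $Z$ rotations and NOT gates with $O(a)$ controls.
\end{fact}

\begin{corollary}\label{cor:sim}
Let $H$ be a quartic Hamiltonian on $n$ modes, and let
$\alpha\ge48(n+2)\|H\|_2$. Suppose that $\alpha t\ge1$ and $0<\delta<1/2$, and
put $\kappa=\lceil\log(3\alpha t/\delta)\rceil$. Then $e^{-itH}$ can be block
encoded with normalization one and error $\delta$ using
\[
  O\Bigl(\bigl(\alpha t+\log(1/\delta)\bigr)
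  \bigl(n^2\sqrt\kappa+\kappa\bigr)\Bigr)
\]
$T$ gates. For $H\in\cH_n$, one may take $\alpha=\alpha_n=\Theta(n^3)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:upper} with $\eps=\delta/(3t)$. The resulting $U$
exactly encodes a Hermitian operator $\widetilde H$ with
$\|H-\widetilde H\|\le\eps$, so
$\|e^{-itH}-e^{-it\widetilde H}\|\le\delta/3$. Apply Fact~\ref{fact:qsvt} with
error $\delta/3$. Each query, controlled or not, and each multiply controlled
NOT costs $O(n^2\sqrt\kappa+\kappa)$ $T$ gates. Synthesizing the rotations to
total error $\delta/3$ costs $O(\log(N_{\rm calls}/\delta))=O(\kappa)$ $T$
gates per rotation~\cite{RS16}.
\end{proof}

At fixed $t$ and $\delta$, the cost for $\cH_n$ is $O(n^5\sqrt{\log n})$,
compared with $\Theta(n^6\sqrt{\log n})$ for the circuit of
Ref.~\cite{MJL26}. The two results are consistent, since that work fixes
$\alpha=\Theta(n^4)$. By Theorem~\ref{thm:lower}, the product of normalization
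and $T$-count is $\Omega(n^5\sqrt{\log n})$ for every block encoding of the
hard instance. Thus no other block encoding improves our worst-case bound, as
long as the algorithm makes $\Omega(\alpha t)$ separately compiled queries.

\section{Conclusion and outlook}

For general second-quantized Hamiltonians, there is no worst-case tradeoff
between normalization and $T$-count: one circuit attains the optimal order of
both. The same holds for every local spin family, but for a simpler reason. A
constant fraction of local spin terms can be diagonalized together, so the
Pauli expansion already has optimal weight. For fermions that expansion loses
a factor of $n$, which the greedy decomposition recovers.

Three questions are left open. First, on the $\eta$-particle sector the norm
is $O(\eta n^2)$~\cite{Chr23}, and we do not know whether this normalization
is compatible with the optimal $T$-count. Second, it would be useful to extend
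Lemma~\ref{lem:correlation} to higher Majorana degree with the optimal
dependence on $n$. Third, algorithms that share work between queries might
simulate $\cH_n$ with fewer than $n^5$ $T$ gates per unit time.

\appendix

\section{Coarse rotations}\label{app:coarse}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
We build a fixed sequence of optional rotations that can move half of the
squared norm of any $x$ into the first coordinate. Its transpose has the
required form, since $G_{ij}^\top=G_{ji}$.

\emph{Three coordinates.}
Under the covering $\mathrm{SU}(2)\to\mathrm{SO}(3)$, the rotations $G_{12}$
and $G_{23}$ are the images of $e^{-i\pi Z/8}$ and $e^{-i\pi X/8}$. Up to
phases, these generate the single-qubit Clifford$+T$ group, which is dense. By
the Solovay--Kitaev theorem~\cite{DN06}, every element of $\mathrm{SO}(3)$ is
within distance $\delta$ of a word of length $O(\log^4(2/\delta))$ in $G_{12}$
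and $G_{23}$. Inverses are not needed, because $G_{ij}^8=I$.

Take $\delta=1/(h+2)$ for an integer $h\ge1$. The length is then at most $Ch$,
for an absolute integer constant $C$. Every such word is a subsequence of
$(G_{12}G_{23})^{Ch}$. Given $y\in\R^3$, approximate a rotation that maps $y$
to $\|y\|e_1$. The last two coordinates of the image have norm at most
$\delta\|y\|$. Thus $2Ch$ optional rotations can place a fraction at least
$1-(h+2)^{-2}$ of $\|y\|^2$ in the first coordinate.

\emph{The rounds.}
Initially all $m$ coordinates are active. In round $h=1,2,\ldots$, divide the
active coordinates, in increasing order, into triples and at most two
leftovers. Apply the preceding construction with parameter $h$ to each triple,
and deactivate its second and third coordinates. Stop when at most two
coordinates are active. This layout does not depend on $x$, and coordinate $1$
always stays active. The fraction of $\|x\|^2$ left on the active coordinates
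is at least
\[
  \prod_{h\ge1}\Bigl(1-\frac1{(h+2)^2}\Bigr)=\frac23 .
\]
If two coordinates remain, at most three further rotations in their plane
bring the remaining vector within angle $\pi/8$ of the first coordinate axis.
The first coordinate then carries a fraction at least
$\frac23\cos^2(\pi/8)>\frac12$.

\emph{The length.}
If $m_h\ge3$ coordinates are active before round $h$, then
$m_{h+1}=m_h-2\lfloor m_h/3\rfloor\le\frac35m_h$. The total number of optional
rotations is therefore at most
\[
  3+\sum_{h\ge1}\frac m3\Bigl(\frac35\Bigr)^{h-1}2Ch=O(m).\qedhere
\]
\end{proof}

\section{Estimates for second-quantized Hamiltonians}\label{app:norms}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
Each term of $H$ has norm at most one and changes the vector of occupation
numbers by a fixed amount. Group the terms by this change. Different groups
have disjoint sets of nonzero matrix entries, so they are orthogonal. At most
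$n^4/4$ groups change four occupations, and each has one term. Fewer than
$n^2$ groups change two occupations, and each has $n-1$ terms. The diagonal
group has $n+\binom n2\le n^2$ terms. Hence
$\|H\|_2^2\le n^4/4+n^4+n^4=\frac94n^4$.

For the second claim, let $m\ge4$ be the largest power of two not exceeding
$n$. Let $g$ be the $m\times m$ Sylvester--Hadamard matrix. It is symmetric,
its entries are $\pm1$, and its eigenvalue $\sqrt m$ has multiplicity $m/2$.
Define $H_\star$ on the first $m$ modes by $h=0$ and
\[
  V_{(p,q),(r,s)}=\tfrac12(g_{pr}g_{qs}-g_{ps}g_{qr}).
\]
These coefficients are symmetric and have modulus at most one. On two
particles, $V$ acts as $\frac12\,g\otimes g$. A Slater determinant of
eigenvectors of $g$ with eigenvalues $\mu_i$ is therefore an eigenvector of
$H_\star$, with eigenvalue $\frac12\sum_{i<j}\mu_i\mu_j$. Filling the positive
eigenspace gives
\[
  \|H_\star\|\ge\frac m2\binom{m/2}2=\frac{m^2(m-2)}{16}
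  \ge\frac{m^3}{32}\ge\frac{n^3}{256}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Take $Y=Y(J)$ from \eqref{eq:Y}, with independent uniform signs $J_S$. The
operators $B_S$ lie in $\cQ_{2n}$ and involve disjoint sets of monomials. Each
has $\|B_S\|_2^2=1/8$, and its coefficients have modulus at most $1/8$. In
particular, $\|Y\|_2^2=L/8$ with $L=\binom n4$. We show that, for some choice
of signs, every allowed unitary $U$ has $|\ip YU|\le6\sqrt n$.

A set of anticommuting Pauli strings has at most $2n+1$ members. A unit-norm
combination of them thus satisfies $|\ip YU|\le\sqrt{2n+1}/8$. Products of
fewer than four operators $\gamma(x)$ are orthogonal to $Y$.

For a fixed product $U$ of four such operators, Bessel's inequality gives
$\sum_S\ip{B_S}U^2\le1/8$. Hoeffding's inequality then gives
$\Pr[\,|\ip YU|>3\sqrt n\,]\le2e^{-36n}$. The unit sphere of $\R^{2n}$ has a
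$1/8$-net with at most $17^{2n}$ points, and $2\cdot17^{8n}e^{-36n}<1$. For
some signs, therefore, $|\widehat Y|\le3\sqrt n$ on all quadruples of net
points. By multilinearity, the maximum $\mu$ of $|\widehat Y|$ over all
quadruples of unit vectors obeys $\mu\le3\sqrt n+4\mu/8$. Hence
$\mu\le6\sqrt n$.

Taking the inner product of the approximation with $Y$ now gives
$6\sqrt n\sum_i|c_i|\ge\|Y\|_2^2-\|Y\|_2=\Omega(n^4)$.
\end{proof}

\section{Proofs for adaptive circuits}\label{app:adaptive}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
If $\|H\|_2\le2\eps$, then $\sigma_{4\eps}(H)=0$, so assume that
$\|H\|_2>2\eps$. Condition \eqref{eq:adaptive} implies
$\sum_r\|\alpha K_r-\chi_rH\|_2^2\le\eps^2$. Put $p=\sum_rp_r$. For
$K_r\ne0$, let $\theta_r$ be the angle between the complex lines spanned by
$K_r$ and $H$. The distance from $\alpha K_r$ to the second line is
$\alpha\sqrt{p_r}\sin\theta_r$. This observation and the triangle inequality
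give
\begin{equation}\label{eq:two}
  \alpha^2\sum_rp_r\sin^2\theta_r\le\eps^2,
  \qquad
  \alpha\sqrt p\ge\|H\|_2-\eps\ge\tfrac12\|H\|_2 .
\end{equation}
The distance from $H$ to the line spanned by $K_r$ is
$d_r=\|H\|_2\sin\theta_r$. By \eqref{eq:two}, the mean of $d_r^2$ under the
distribution $p_r/p$ is at most $4\eps^2$. Markov's inequality shows that
$d_r\le4\eps$ with probability at least $3/4$. It also shows that $s_r$ is at
most twice the cost with probability at least $1/2$. Some record has both
properties.
\end{proof}

\begin{remark}
The same conclusion holds if the accepted map
$\mathcal E(\cdot)=\sum_rK_r(\cdot)K_r^\dagger$ satisfies
$\|\alpha^2\mathcal E-H(\cdot)H\|_\diamond\le\eps^2$ in place of
\eqref{eq:adaptive}. Apply both maps to half of a maximally entangled state
$\ket\Omega$. Testing the difference against the projector orthogonal to
$(H\otimes I)\ket\Omega$, and against the identity, gives \eqref{eq:two}.
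\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Apply $K$ to one half of $n$ Bell pairs $\ket\Omega$. CNOT and Hadamard gates
map $(X^aZ^b\otimes I)\ket\Omega$ to $\ket{a,b}$. They therefore map
$(K\otimes I)\ket\Omega$ to the vector $v$.

Put $\zeta=e^{i\pi/4}$. A $T$ gate equals a CNOT onto a fresh qubit in state
$\ket0$, followed by the functional $\bra0+\zeta\bra1$ on that qubit. Make
this replacement for every $T$ gate of the record, and postpone the
functionals to the end. If there are fewer than $s$ gates, add idle qubits in
state $\ket0$. All remaining operations are Clifford gates, preparations of
$\ket0$, and computational-basis postselections. These map stabilizer states
to multiples of stabilizer states. Hence there is a stabilizer state $\phi$ on
$2n+s$ qubits such that
\begin{equation}\label{eq:contraction}
  v_x\ \propto\ \sum_{y\in\{0,1\}^s}\zeta^{|y|}\phi_{x,y}.
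\end{equation}

(i) A stabilizer state on $m$ qubits is determined by $m$ signed Pauli
generators. There are thus at most $2^{m(2m+1)}\le2^{3m^2}$ such states.

(ii) After rescaling, all amplitudes of $\phi$ lie in
$\{0,\pm1,\pm i\}$~\cite{DD03}. The sum in \eqref{eq:contraction} then equals
$c_0+c_1\zeta+c_2\zeta^2+c_3\zeta^3$, with integers $|c_j|\le2^s$. There are
at most $(2^{s+1}+1)^4\le2^{4(s+2)}$ such numbers.

(iii) The stabilizer group of $\phi$ has rank $2n+s$. Acting trivially on the
last $s$ qubits imposes $2s$ linear conditions over $\F_2$. This leaves a
subgroup of rank at least $2n-s$, and by \eqref{eq:contraction} that subgroup
fixes $v$. Let $\Xi$ be the space of its $X$-parts. A Pauli operator with
$X$-part $\xi$ translates basis states by $\xi$ up to phases, so
$|v_{x+\xi}|=|v_x|$. The elements with trivial $X$-part form a group of signed
$Z$-type operators of rank at least $2n-s-\dim\Xi$. They impose that many
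independent affine constraints on the support of $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Let $J=(\ip{P_l}H)_{l\le L}$, and let $E\subseteq\R^L$ be a two-dimensional
subspace. The points of the cube within distance $\rho$ of $E$ lie in the
product of a disc of radius $\Delta\sqrt L/2$ in $E$ and a ball of radius
$\rho$ in $E^\perp$. The unit ball of $\R^d$ has volume
$\omega_d\le(2\pi e/d)^{d/2}$. Hence
\begin{equation}\label{eq:plane}
  \Pr[\operatorname{dist}(J,E)\le\rho]
  \le L\,\omega_{L-2}\Bigl(\frac\rho\Delta\Bigr)^{L-2}
  \le L\Bigl(\frac{5\rho}{\Delta\sqrt{L-2}}\Bigr)^{L-2}.
\end{equation}

Suppose that $\sigma_\rho(H)\le s$, with witness $K\in\cB_s$. The numbers
$\ip{P_l}K$ are entries of $v$ multiplied by fixed powers of $i$. By
Lemma~\ref{lem:structure}(i), $J$ is within distance $\rho$ of a complex
multiple of one of $2^{3(2n+s)^2}$ fixed vectors $u$. Since $J$ is real, it is
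also within $\rho$ of a fixed real plane that contains $\operatorname{Re}u$
and $\operatorname{Im}u$. A union bound gives
\[
  \Pr[\sigma_\rho(H)\le s]\le
  2^{3(2n+s)^2}L\Bigl(\frac{5\rho}{\Delta\sqrt{L-2}}\Bigr)^{L-2}.
\]
If some nonnegative integer violates \eqref{eq:volume}, take $s$ to be the
largest one. The right-hand side is then below $1/8$. Thus \eqref{eq:volume}
fails with probability at most $1/8$.

Now repeat the argument with only the first three coordinates of $J$. By
Lemma~\ref{lem:structure}(ii), at most $2^{12(s+2)}$ planes in $\R^3$ are
needed. The first inequality of \eqref{eq:plane}, with $L=3$ and
$\omega_1=2$, gives
\[
  \Pr[\sigma_\rho(H)\le s]\le2^{12(s+2)}\,\frac{6\rho}\Delta .
\]
Hence \eqref{eq:precision} also fails with probability at most $1/8$.
\end{proof}

\end{document}
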